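\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\st}{\mathcal{S}_t}
\newcommand{\bo}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{An elementary proof of the bound for semiarcs with a long secant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-semiarc of a finite projective plane is a non-empty point set having exactly $t$ tangents at each of its points.
Csajb\'ok proved that a $t$-semiarc of $\PG(2,q)$ with $q+1-t$ collinear points satisfies $t\geq (q-1)/2$,
and that equality forces it to be a blocking set of R\'edei type of size $3(q+1)/2$.
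His proof depends on the solution of a conjecture of Metsch, which Weiner and Sz\H{o}nyi obtained by the resultant method.
We give a self-contained proof that uses only two polynomial divisions with remainder.
\end{abstract}

\section{Introduction}

Let $\Pi_q$ denote a projective plane of order $q$ and let $t$ be a positive integer.
A line is a \emph{tangent} to a point set if it contains exactly one of its points, and a \emph{$k$-secant} if it contains exactly $k>1$ of them.
A \emph{$t$-semiarc} is a non-empty set $\st\subset\Pi_q$ each point of which lies on exactly $t$ tangents.
For $t<q$ such a set has at most $q+1-t$ collinear points, and one may ask when this maximum is attained.

For $t=1$ this happens only if $q\leq 3$, by a result of Dover \cite{dov}.
For $t>1$ Csajb\'ok \cite{cs} proved that $t\geq\sqrt{q-1}$ is necessary.
His main theorem on this question is the sharp bound $t\geq(q-1)/2$ in $\PG(2,q)$, together with a description of the case of equality.
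He derives it from the following result of Weiner and Sz\H{o}nyi \cite{WSz}, conjectured by Metsch:
if a point outside $U\subset\PG(2,q)$ lies on exactly $r$ lines meeting $U$, then at most $1+rq+(|U|-r)(q+1-r)$ lines meet $U$.
All the algebraic work is contained in this result, whose proof uses the resultant method to follow
the degree of the greatest common divisor of two polynomials as a parameter varies.

The purpose of this note is to prove Csajb\'ok's theorem (Theorem \ref{main} below) from the definitions.
We divide $X^q-X$ by the R\'edei polynomial $R$ of the points off the long secant, remove an obvious factor from the remainder,
and divide $R$ by what is left. The terms of highest degree then give a non-zero polynomial of degree at most $t+1$ with $q-t$ distinct roots.
We need neither resultants nor a bound on the total number of lines meeting a point set.

The first division is a known tool in the direction problem, see Sz\H{o}nyi \cite{Sz96,Sz99} and Fancsali, Sziklai and Tak\'ats \cite{FST}.
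Closest to our setting is Section 2 of Sziklai \cite{Szi}. For sets of $2m+1$ points determining $m+2$ directions over a prime field,
it contains our identity (\ref{first}) and the description of the roots of the remainder.
Csajb\'ok and Weiner (\cite{CW}, Proposition 3.2) also compare terms of highest degree after two divisions, of other polynomials,
in their study of blocking sets of size $3(q+1)/2$.
In both papers the size of the set is prescribed. What we add is the second division (\ref{second}) and its use to bound the size from below.

Section \ref{sec:any} contains the elementary facts valid in every plane, and a shortened form of Csajb\'ok's proof of the bound $\sqrt{q-1}$.
The main theorem is proved in Section \ref{sec:pg}, which uses only Lemma \ref{basic} from Section \ref{sec:any}.
The results of \cite{cs} on semiarcs with two long secants are independent of these bounds and are not treated here.

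If $t\geq q-1$, then $t\geq\sqrt{q-1}$ and $t>(q-1)/2$, so there is nothing to prove. From now on we assume $1\leq t\leq q-2$.

\section{Semiarcs with a long secant in $\Pi_q$}
\label{sec:any}

Throughout, $\st$ is a $t$-semiarc and $\ell$ is a $(q+1-t)$-secant of $\st$. We put
\[
U=\st\setminus\ell,\qquad n=|U|,\qquad r=q-t\geq 2,\qquad k=n-r.
\]
Thus $\ell$ has $r+1$ points in $\st$ and $t$ points outside $\st$.
The following observations are essentially those of \cite{cs}, Section 2.

\begin{lemma}
\label{basic}
In any plane $\Pi_q$ the following hold.
\begin{enumerate}[(a)]
\item A line through a point of $\ell\setminus\st$ contains at most one point of $U$.
\item Every point of $\ell\cap\st$ lies on exactly $r$ lines meeting $U$.
\item $r<n\leq q$, that is, $1\leq k\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $t$ tangents at a point $Q\in U$ meet $\ell$ in distinct points of the $t$-set $\ell\setminus\st$.
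Hence every line joining $Q$ to this set is a tangent. This gives (a), and (a) gives $n\leq q$.
Among the $q$ lines other than $\ell$ through a point of $\ell\cap\st$, those missing $U$ are precisely the $t$ tangents.
This gives (b), and so $n\geq r\geq2$. By (a), the line joining two points of $U$ meets $\ell$ in a point of $\st$,
and (b) applied to this point gives $n>r$.
\end{proof}

The next proof uses the same count of pairs as the original one.
Writing it in terms of $r$ removes the discriminant estimates and the appeal to the non-existence of a plane of order $6$.

\begin{theorem}[\cite{cs}, Theorem 2.2]
If a $t$-semiarc of $\Pi_q$ has a $(q+1-t)$-secant, then $t\geq\sqrt{q-1}$ or $(t,q)=(1,3)$.
\end{theorem}

\begin{proof}
Let the $r$ lines of Lemma \ref{basic} (b) through a point of $\ell\cap\st$ meet $U$ in $e_1,\dots,e_r$ points.
Then $\sum(e_i-1)=k$, so $e_i\leq k+1$ and $\sum e_i(e_i-1)\leq k(k+1)$.
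Summing over the points of $\ell\cap\st$ counts every ordered pair of distinct points of $U$ once. Hence
\begin{equation}
\label{pairs}
n(n-1)\leq(r+1)k(k+1),\qquad\text{that is,}\qquad r(r-k^2+k-1)\leq 2k.
\end{equation}
Suppose that $q\geq t^2+2$. Then $r\geq t^2-t+2\geq k^2-k+2$, so (\ref{pairs}) yields
$t^2-t+2\leq r\leq 2k\leq 2t$. It follows that $t\in\{1,2\}$, $k=t$ and $r=2t$.
If $t=1$, then $q=3$. If $t=2$, then $n=6$ and equality holds in (\ref{pairs}), so every line joining two points of $U$ contains exactly three.
The lines through one point of $U$ would then split the other five into pairs, which is impossible.
\end{proof}

\section{Semiarcs with a long secant in $\PG(2,q)$}
\label{sec:pg}

A point set $\bo$ meeting all lines is a \emph{blocking set}.
Suppose that $\bo$ contains no line and that exactly $q$ of its points lie off some line.
Then $\bo$ is of \emph{R\'edei type}, and every such line is a \emph{R\'edei line} of $\bo$.

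For polynomials in $X$ and $Y$, $\deg$ denotes the total degree. For $A\subseteq\GF(q)$ we write $P_A=\prod_{y\in A}(Y-y)$.
The following lemma is ordinary long division.

\begin{lemma}
\label{div}
Let $F,G\in\GF(q)[X,Y]$ have degrees $f\geq g$, respectively, and suppose that the monomial $X^g$ occurs in $G$.
If $G(X,y)$ divides $F(X,y)$ for every $y\in A$, then there are $H,K\in\GF(q)[X,Y]$ such that
\[
F=GH+P_AK,\qquad \deg H\leq f-g,\qquad \deg K\leq f-|A|.
\]
\end{lemma}

\begin{proof}
As a polynomial in $X$, $G$ has degree $g$ and a non-zero constant leading coefficient, so we can divide $F$ by $G$ with respect to $X$.
Each step cancels a monomial $X^iY^j$ by subtracting a scalar multiple of $X^{i-g}Y^jG$, which has degree $i+j$.
So the total degree never rises, and we obtain $F=GH+E$ with $\deg H\leq f-g$, $\deg E\leq f$ and $\deg_XE<g$.
For $y\in A$ the polynomial $E(X,y)$ is a multiple of $G(X,y)$ of smaller degree, hence it is zero. Therefore $P_A$ divides $E$.
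\end{proof}

\begin{theorem}[\cite{cs}, Theorem 2.4]
\label{main}
Suppose that the $t$-semiarc $\st$ of $\PG(2,q)$ has a $(q+1-t)$-secant $\ell$. Then
\[
2(q-t)-1\leq|\st\setminus\ell|\leq q,\qquad\text{and so}\qquad t\geq(q-1)/2.
\]
If $t=(q-1)/2$, then $\st$ is a blocking set of R\'edei type of size $3(q+1)/2$, and each of its $(q+1-t)$-secants is a R\'edei line.
\end{theorem}

\begin{proof}
Choose coordinates so that $\ell$ is the line at infinity and the vertical direction belongs to $\st$.
Let $A\subset\GF(q)$ consist of the $t$ slopes corresponding to the points of $\ell\setminus\st$, and let $B=\GF(q)\setminus A$, so $|B|=r$.
Consider the R\'edei polynomial
\[
R(X,Y)=\prod_{(a,b)\in U}(X+aY-b).
\]
For $y\in\GF(q)$ the roots of $R(X,y)$ are the intercepts of the lines of slope $y$ meeting $U$.
By Lemma \ref{basic}, $R(X,y)$ has $n$ distinct roots if $y\in A$, and exactly $r$ distinct roots if $y\in B$.

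\smallskip
\emph{First division.}
For $y\in A$ the polynomial $R(X,y)$ divides $X^q-X$. Since $n\leq q$, Lemma \ref{div} gives
\begin{equation}
\label{first}
X^q-X=RH+P_AT,\qquad \deg H\leq q-n,\qquad \deg T\leq r.
\end{equation}

\emph{Second division.}
Let $y\in B$. As $P_A(y)\neq0$, equation (\ref{first}) shows that $T(X,y)$ vanishes at the $r$ distinct roots of $R(X,y)$.
It is not the zero polynomial, because $R(X,y)$ has a multiple root ($n>r$) and so does not divide $X^q-X$.
Hence $T(X,y)$ has degree exactly $r$ and divides $R(X,y)$.
Since $\deg T\leq r$, the monomial $X^r$ occurs in $T$, and Lemma \ref{div} gives
\begin{equation}
\label{second}
R=TW+P_BV,\qquad \deg W\leq k,\qquad \deg V\leq k.
\end{equation}

\emph{Terms of highest degree.}
Write $F_d(X)$ for the homogeneous part of degree $d$ of a polynomial $F(X,Y)$, evaluated at $Y=1$.
The parts of degree $q$ in (\ref{first}) and of degree $n=r+k$ in (\ref{second}) give
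\begin{equation}
\label{top}
X^q=R_nH_{q-n}+T_r,\qquad R_n=T_rW_k+V_k.
\end{equation}
Here $R_n=\prod_{(a,b)\in U}(X+a)$ has degree $r+k$, so the second equation forces $\deg W_k=k$.
By Lemma \ref{basic} (b), applied to the vertical direction, $R_n$ has $r$ distinct roots in $\GF(q)$.
At such a root $x$ the first equation of (\ref{top}) reads $T_r(x)=x^q=x$, and then the second reads $xW_k(x)+V_k(x)=0$.
Thus the polynomial $XW_k+V_k$, whose degree is exactly $k+1$, has $r$ distinct roots.
Hence $r\leq k+1$, that is, $2r-1\leq n$. Together with $n\leq q$ this proves the inequalities.

\smallskip
\emph{Equality.}
If $t=(q-1)/2$, then $2r-1=q$, so $n=q$ and $|\st|=3(q+1)/2$.
By Lemma \ref{basic} (a), all $q$ affine lines through a point of $\ell\setminus\st$ then meet $U$.
Every other line contains a point of $\ell\cap\st$, so $\st$ is a blocking set.
A line contained in $\st$ would differ from $\ell$, so it would miss a point of $\ell\cap\st$, and this point would have no tangent.
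Therefore $\st$ is of R\'edei type, and $\ell$, which was an arbitrary $(q+1-t)$-secant, is a R\'edei line.
\end{proof}

The following known example (see \cite{cs}, Example 2.6 and Theorem 4.5) shows that the theorem is sharp.

\begin{example}
\label{ex}
Let $C$ be a multiplicative subgroup of $\GF(q)$ of order $m<q-1$ and let
\[
U=\{(0,0)\}\cup(C\times\{0\})\cup(\{0\}\times C).
\]
The lines joining two points of $U$ have slopes $0$, $\infty$ and $-c$, $c\in C$, and exactly $m+1$ lines of each of these slopes meet $U$.
So $U$ and these $m+2$ points at infinity form a $t$-semiarc with $t=q-1-m$, which has a $(q+1-t)$-secant and satisfies $|U|=2(q-t)-1$.
For $q$ odd and $m=(q-1)/2$ this is the projective triangle, and $t=(q-1)/2$.
\end{example}

We close with a consequence of three results on directions, none of which was used above.
An affine point set \emph{determines} the directions of the lines joining two of its points.
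By a recent preprint of Csajb\'ok (\cite{cs26}, Theorem 1.1), for $q$ odd all $q$-sets of $\AG(2,q)$ determining exactly $(q+3)/2$ directions are affinely equivalent.
For $p$ prime, Sz\H{o}nyi (\cite{Sz99}, Theorem 5.2) proved that a non-collinear set of $n\leq p$ points of $\AG(2,p)$ determines at least $(n+3)/2$ directions.
By a recent preprint of Sziklai (\cite{Szi}, Theorem 1), if equality holds here with $n=2m+1$, then $m\mid p-1$ and the set is affinely equivalent to the set $U$ of Example \ref{ex}.

\begin{corollary}[using \cite{cs26,Szi,Sz99}]
Suppose that the $t$-semiarc $\st$ of $\PG(2,q)$ has a $(q+1-t)$-secant.
If $t=(q-1)/2$ or $q$ is a prime, then $\st$ is projectively equivalent to a semiarc of Example \ref{ex}.
\end{corollary}

\begin{proof}
By Lemma \ref{basic}, $U$ determines precisely the $r+1\geq3$ directions in $\ell\cap\st$.
If $t=(q-1)/2$, then $n=q$ and $r+1=(q+3)/2$, so Csajb\'ok's result applies.
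If $q$ is a prime, then Sz\H{o}nyi's bound gives $n\leq2r-1$. Equality holds by Theorem \ref{main}, so Sziklai's result applies.
\end{proof}

In particular, for $q$ prime $q-1-t$ must divide $q-1$. So the phrase ``if and only if $t\geq(q-1)/2$'' in the introduction of \cite{cs}
should be read as the sharpness of the bound, and not as existence for every such $t$.

\begin{thebibliography}{9}

\bibitem{cs}
B. Csajb\'ok, Semiarcs with long secants, \emph{Electron. J. Combin.} {\bf 21}(1) (2014), \#P1.60.
Statement numbers refer to arXiv:1310.7204.

\bibitem{cs26}
B. Csajb\'ok, Functions determining $(q+3)/2$ directions over the finite field with $q$ elements, preprint, arXiv:2610.31516.

\bibitem{CW}
B. Csajb\'ok and Zs. Weiner, Minimal blocking sets of size $3(q+1)/2$ in $\PG(2,q)$, preprint, arXiv:2612.44521.

\bibitem{dov}
J. M. Dover, Semiovals containing large collinear subsets, \emph{J. Geom.} {\bf 69} (2000), 58--67.

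\bibitem{FST}
Sz. L. Fancsali, P. Sziklai and M. Tak\'ats, The number of directions determined by less than $q$ points,
\emph{J. Algebraic Combin.} {\bf 37} (2013), 27--37.

\bibitem{Szi}
P. Sziklai, Equality in the direction bound over prime fields, preprint, arXiv:2611.12055.

\bibitem{Sz96}
T. Sz\H{o}nyi, On the number of directions determined by a set of points in an affine Galois plane,
\emph{J. Combin. Theory Ser. A} {\bf 74} (1996), 141--146.

\bibitem{Sz99}
T. Sz\H{o}nyi, Around R\'edei's theorem, \emph{Discrete Math.} {\bf 208/209} (1999), 557--575.

\bibitem{WSz}
Zs. Weiner and T. Sz\H{o}nyi, Proof of a conjecture of Metsch, \emph{J. Combin. Theory Ser. A} {\bf 118} (2011), 2066--2070.

\end{thebibliography}

\end{document}
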